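\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Sp{\mathbb{S}}
\newcommand\E{\mathbb{E}}
\newcommand\F{\mathcal{F}}
\newcommand\J{\mathcal{J}}
\newcommand\bj{\mathbf{j}}
\newcommand\one{\mathbf{1}}

\begin{document}

\title{On the product formula for the deformed Fourier kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the kernel of the deformed Fourier transform $\F_{0,a}$ in $\R^d$
admits a product formula with probability measures. For $d\ge2$, $d\ne3$, we
prove that this happens if and only if $\frac2a\in\N$. For these parameters
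the generalized translation is therefore a positive contraction of every $L^p$,
and Young's inequality holds without any radiality assumption.

Dimension three is exceptional: there the formula holds for $\frac1a\in\N$ and
fails for $a=\frac23$.
\end{abstract}

\maketitle

\section{Introduction}

The kernel of the Fourier transform in $\R^d$ is multiplicative,
\[
e^{-i\langle x,\xi\rangle}e^{-i\langle y,\xi\rangle}=e^{-i\langle x+y,\xi\rangle},
\]
and the theory of translation and convolution rests on this identity.

Ben Sa\"{\i}d, Kobayashi, and {\O}rsted \cite{SKO12} embedded the Fourier and
Dunkl transforms in a family of unitary operators $\F_{\kappa,a}$, where $a>0$
and $\kappa\ge0$ is a multiplicity function on a root system. The Dunkl
transform corresponds to $a=2$. For $\kappa\equiv0$ one obtains the deformed
Fourier transform
\[
\F_{0,a}=\exp\Bigl(\frac{i\pi(d+a-2)}{2a}\Bigr)
\exp\Bigl(\frac{i\pi}{2a}\bigl(|x|^{2-a}\Delta-|x|^a\bigr)\Bigr),
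\]
which acts in $L^2(\R^d,d\mu_a)$. Here $d\mu_a(x)=c\,|x|^{a-2}dx$ is
normalized by $\int e^{-|x|^a/a}\,d\mu_a=1$.

Each $\F_{\kappa,a}$ has a continuous symmetric kernel $B_{\kappa,a}(x,\xi)$
with $B_{\kappa,a}(x,0)=1$. If $d\ge2$ and $\frac2a\in\N$, then
$|B_{\kappa,a}|\le1$ (see \cite{CBL18,GIT23}), and the generalized translation
is defined in $L^2$ by
\[
\F_{\kappa,a}(\tau^yf)(\xi)=B_{\kappa,a}(y,\xi)\,\F_{\kappa,a}(f)(\xi).
\]
A basic problem is to decide whether $\tau^y$ is positive, or at least bounded
in $L^p$ for $p\ne2$. The following is known.

\smallbreak
\textbullet\ \ For $d=1$ there are product formulas with measures that are in
general not positive; see \cite{Ro95} for $a=2$, \cite{BS18} for $a=1$,
\cite{BNS22} for $\frac2a\in\N$, and \cite{Am23} for other $a$.

\smallbreak
\textbullet\ \ For $d\ge2$ the translation is positive on \emph{radial}
functions if $a=2$ \cite{Ro03} or $a=1$ \cite{BD20}.

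\smallbreak
\textbullet\ \ For $a=2$ and $\kappa>0$ the translation is not positive on all
functions \cite{DH22}.

\smallbreak
\textbullet\ \ For $\kappa\equiv0$, $d=2$, and $\frac2a\in\N$ the kernel is a
finite average of plane waves \cite{DB13}, and positivity is elementary.

\smallbreak
For $d\ge3$ and $a<1$ we know of no result on the positivity or the
$L^p$-boundedness of $\tau^y$ on non-radial functions.

From now on $\kappa\equiv0$ and $d\ge2$, and we write $\F=\F_{0,a}$,
$B=B_{0,a}$. We say that $B$ has a \emph{positive product formula} if for all
$x,y\in\R^d$ there is a probability measure $\nu_{x,y}$ such that
\begin{equation}\label{pf}
B(x,\xi)B(y,\xi)=\int_{\R^d}B(z,\xi)\,d\nu_{x,y}(z),\quad \xi\in\R^d.
\end{equation}
The functions $z\mapsto\max_{|\xi|\le\rho}|B(z,\xi)|$ are required to be
$\nu_{x,y}$-integrable. This is automatic if $B$ is bounded or $\nu_{x,y}$ has
compact support. Our main result is the following.

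\begin{theorem}\label{thm1}
Let either $d\ne3$ and $\frac2a\in\N$, or $d=3$ and $\frac1a\in\N$. Then $B$
has a positive product formula. The measure $\nu_{x,y}$ is unique, and it is
supported in the shell
\begin{equation}\label{shell}
\bigl||x|^{a/2}-|y|^{a/2}\bigr|\le|z|^{a/2}\le|x|^{a/2}+|y|^{a/2}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor1}
Under the conditions of Theorem~\ref{thm1}, the operator $\tau^y$ is positive
and $\|\tau^yf\|_{p,d\mu_a}\le\|f\|_{p,d\m_a}$ for $1\le p\le\infty$. The
convolution $f*g=\int\tau^yf\,g(y)\,d\mu_a(y)$ satisfies
\[
\|f*g\|_{r,d\mu_a}\le\|f\|_{p,d\mu_a}\|g\|_{q,d\mu_a},\quad
1\le p,q,r\le\infty,\quad \frac1p+\frac1q=1+\frac1r.
\]
\end{corollary}

In the opposite direction, the arithmetic condition on $a$ is necessary, and
the special role of dimension three is not a defect of the method.

\begin{theorem}\label{thm2}
The kernel $B$ has no positive product formula if

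\smallbreak
\textup{(i)} \ $d\ge2$ and $\frac2a\notin\N$, or

\smallbreak
\textup{(ii)} \ $d=3$ and $a=\frac23$.
\end{theorem}

Thus the problem is solved completely in every dimension $d\ge2$ except $d=3$.
For $d=3$ our results do not decide the values $a=\frac25,\frac27,\dots$

Our starting point is the approach of Gorbachev, Ivanov, and Tikhonov
\cite{GIT23}, who derive $|B|\le1$ from an integral representation with a
positive kernel. Put
\[
R=\frac2a,\quad \eta=\frac{d-2}{2},\quad \lambda=R\eta,\quad N=2\lambda+2,
\]
and let $C_j^\eta$ be the Gegenbauer polynomials. Using formulas from
\cite{BL21,DD21}, they observe \cite[Sect.~4.2]{GIT23} that for $R\in\N$ the
kernel
\begin{equation}\label{psi}
\sum_{j=0}^\infty\frac{C^\lambda_{Rj}(\cos\varphi)}{C^\lambda_{Rj}(1)}\,
\frac{\eta+j}{\eta}\,C_j^\eta(t)
\end{equation}
is nonnegative. In other words, there is a random \emph{pair} of points of
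$\Sp^{d-1}$ at which harmonics of degree $j$ are correlated exactly as
harmonics of degree $Rj$ are correlated at two points of a random great circle
of $\Sp^{N-1}$. We show that \eqref{pf} follows from the same statement for
\emph{three} points, and we construct such a triple by a random walk with $R$
steps.

To identify the law of this walk we use two devices from representation
theory. One is the commutation relation for the Knapp--Stein operators, as in
Branson, \'Olafsson, and {\O}rsted \cite{BOO96}. The other is the idea of
Tarasov and Varchenko \cite{TV00} of shifting a parameter in the trigonometric
Knizhnik--Zamolodchikov equations by a difference operator. Both relations are
verified directly below.

In Section~\ref{sec2} we reduce \eqref{pf} to a moment problem. The random walk
is defined in Section~\ref{sec3}, and its moments are computed in
Section~\ref{sec4}. Theorem~\ref{thm1} and Corollary~\ref{cor1} are proved in
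Section~\ref{sec5}, and Theorem~\ref{thm2} in Section~\ref{sec6}.

\section{Reduction to a moment problem}\label{sec2}

We write $x=[r,\omega]$ if $r=\sqrt R\,|x|^{1/R}$ and $x=|x|\omega$,
$\omega\in\Sp^{d-1}$. Measures on spheres and on $O(d)$ have total mass one.
Let $\mathcal H_j^d$ be the space of real harmonic homogeneous polynomials of
degree $j$ in $\R^d$. Its reproducing kernel on $\Sp^{d-1}$ is
$Z_j(\langle\omega,\omega'\rangle)$, where $Z_j=\frac{\eta+j}{\eta}C_j^\eta$
(a limit if $d=2$). By \cite{SKO12} (see also \cite[Sect.~4.1]{GIT23}),
\begin{equation}\label{ker}
B([r,\omega],[\rho,\omega'])=\sum_{j=0}^\infty
b_{Rj}(r\rho)Z_j(\langle\omega,\omega'\rangle),\quad
b_n(w)=e^{-\frac{i\pi n}2}\,\Gamma(\lambda+1)\frac{J_{\lambda+n}(w)}{(w/2)^{\lambda}}.
\end{equation}
The series converges locally uniformly, since
\begin{equation}\label{bes}
|b_n(w)|\le\frac{\Gamma(\lambda+1)}{\Gamma(\lambda+n+1)}\Bigl(\frac w2\Bigr)^n .
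\end{equation}

In the rest of this section $R\in\N$, so that $N$ is an integer. Let
$\mathcal D$ be the linear span of the functions $e^{-s|x|^a}|x|^{an}Y(x)$ with
$s>0$, $n,j\in\mathbb Z_+$, $Y\in\mathcal H_j^d$. It is spanned by the dilates
of the Laguerre eigenfunctions of $\F$ \cite[Sect.~5]{SKO12}, whence
$\F(\mathcal D)=\mathcal D$. Since $|x|^2=|x|^{aR}$, it is an algebra, and it is
dense in $C_0(\R^d)$ by the Stone--Weierstrass theorem. If \eqref{pf} holds,
then the inversion formula gives
\begin{equation}\label{uniq}
\int f\,d\nu_{x,y}=\int\overline{B(x,\xi)B(y,\xi)}\,\F(f)(\xi)\,d\mu_a(\xi),
\quad f\in\mathcal D.
\end{equation}
Hence $\nu_{x,y}$ is unique and is weakly continuous in $(x,y)$.

Let now $d\ge3$. A triple $\bj=(j_1,j_2,j_3)\in\mathbb Z_+^3$ is called
\emph{admissible} if its sum is even and each entry is at most the sum of the
other two. For $\omega_1,\omega_2,\omega_3\in\R^d$ with Gram matrix $G$ put
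\[
Q^\eta_{\bj}(G)=\int_{\Sp^{d-1}}\prod_{l=1}^3|\omega_l|^{j_l}
C^\eta_{j_l}\Bigl(\frac{\langle\omega_l,e\rangle}{|\omega_l|}\Bigr)\,de.
\]
This function is harmonic and homogeneous of degree $j_l$ in $\omega_l$. The
spherical mean of $\prod_{k=1}^{2n}\langle u_k,e\rangle$ is the sum over all
pairings of the products of the $\langle u_k,u_{k'}\rangle$, divided by
$2^n(\eta+1)_n$. Therefore $Q^\eta_{\bj}$ is a polynomial in $G$ whose
coefficients are rational in $\eta$, with no poles for $\eta>0$. Let $\one$ be
the matrix with all entries equal to $1$. By Dougall's linearization formula
\cite[Sect.~6.8]{AAR99}, $Q^\eta_{\bj}(\one)>0$ for admissible $\bj$.

\begin{lemma}\label{lem1}
Let $Y_l\in\mathcal H^d_{j_l}$, and let $\omega_l\in\Sp^{d-1}$ have the Gram
matrix $G$. If $\bj$ is admissible, then
\begin{equation}\label{tri}
\int_{O(d)}\prod_{l=1}^3Y_l(k\omega_l)\,dk=
\frac{Q^\eta_{\bj}(G)}{Q^\eta_{\bj}(\one)}\int_{\Sp^{d-1}}Y_1Y_2Y_3\,d\omega.
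\end{equation}
Otherwise both integrals vanish.
\end{lemma}

\begin{proof}
Identify harmonic polynomials with traceless symmetric tensors. By the first
fundamental theorem of invariant theory \cite{We46}, the $O(d)$-invariants in
$\mathcal H^d_{j_1}\otimes\mathcal H^d_{j_2}\otimes\mathcal H^d_{j_3}$ are
spanned by complete contractions. A nonzero contraction joins only indices of
different tensors. It must then have $(j_1+j_2-j_3)/2$ links between the first
two tensors, and similarly for the other pairs. So the invariants form the line
$\R Q^\eta_{\bj}$ if $\bj$ is admissible, and are trivial otherwise. The
constant in \eqref{tri} is found by taking $G=\one$.
\end{proof}

For $\varphi\in\R^3$ and admissible $\bj$ put
\[
\varphi_{lm}=\varphi_l-\varphi_m,\qquad
\Phi^\eta_{\bj}(\varphi)=
Q^\eta_{\bj}\bigl((\cos\varphi_{lm})_{l,m=1}^3\bigr)\big/Q^\eta_{\bj}(\one).
\]
This is the factor in \eqref{tri} for three points of a great circle. Given
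$r_1,r_2>0$, let $\psi\in(0,\pi)$ be a random angle with density proportional to
$\sin^{2\lambda}\psi$, and define $r_3$ and $\chi$ by
$r_3e^{i\chi}=r_1+r_2e^{i\psi}$.

\begin{lemma}\label{lem2}
For every admissible $\mathbf n=(n_1,n_2,n_3)$ and $\rho\ge0$,
\begin{equation}\label{star}
b_{n_1}(r_1\rho)\,b_{n_2}(r_2\rho)=
\E\bigl[b_{n_3}(r_3\rho)\,\Phi^\lambda_{\mathbf n}(0,\psi,\chi)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $e(t)=e_1\cos t+e_2\sin t$, where $(e_1,e_2)$ is a uniformly distributed
orthonormal pair in $\R^N$, independent of $\psi$. Then $e(0)$ and $e(\psi)$ are
independent and uniform on $\Sp^{N-1}$, and $r_1e(0)+r_2e(\psi)=r_3e(\chi)$. Take
$Y_l\in\mathcal H^N_{n_l}$ with $\int Y_1Y_2Y_3\ne0$. Multiply the equality
\[
e^{-ir_1\rho\langle e(0),v\rangle}e^{-ir_2\rho\langle e(\psi),v\rangle}
=e^{-ir_3\rho\langle e(\chi),v\rangle}
\]
by $Y_1(e(0))Y_2(e(\psi))Y_3(v)$, integrate over $v\in\Sp^{N-1}$, and take the
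expectation. It remains to use Lemma~\ref{lem1} in $\R^N$ and the formula
$\int_{\Sp^{N-1}}e^{-iw\langle u,v\rangle}Y(u)\,du=b_n(w)Y(v)$ for
$Y\in\mathcal H_n^N$.
\end{proof}

We say that a probability measure $\pi$ on $(\Sp^{d-1})^3$ \emph{represents}
$\varphi\in\R^3$ if
\begin{equation}\label{mom}
\int Y_1(\omega_1)Y_2(\omega_2)Y_3(\omega_3)\,d\pi=
\Phi^\lambda_{R\bj}(\varphi)\int_{\Sp^{d-1}}Y_1Y_2Y_3\,d\omega
\end{equation}
for all $\bj$ and all $Y_l\in\mathcal H^d_{j_l}$. The right-hand side is read as
zero if $\bj$ is not admissible. The equations with $j_3=0$ say that the
distribution of $(\omega_1,\omega_2)$ is given by the kernel \eqref{psi}.

\begin{proposition}\label{prop1}
Let $d\ge3$ and $R\in\N$.

\smallbreak
\textup{(i)} \ If every $\varphi$ has a representing measure, then \eqref{pf}
holds with probability measures supported in \eqref{shell}.

\smallbreak
\textup{(ii)} \ If $B$ has a positive product formula, then $(0,\psi,\psi/2)$
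has a representing measure for almost every $\psi\in(0,\pi)$.
\end{proposition}

\begin{proof}
(i) By \eqref{mom}, the representing measure $\pi_\varphi$ is weakly continuous
in $\varphi$. Fix $r_1,r_2>0$. Given $\psi$, choose
$(\omega_1,\omega_2,\omega_3)$ according to $\pi_{(0,\psi,\chi)}$ and put
$z=[r_3,\omega_3]$. For $\xi=[\rho,\omega]$, formulas \eqref{ker}, \eqref{mom},
and \eqref{star} give
\begin{align*}
\E\bigl[Y_1(\omega_1)Y_2(\omega_2)B(z,\xi)\bigr]
&=\sum_{j_3}\E\bigl[b_{Rj_3}(r_3\rho)\Phi^\lambda_{R\bj}(0,\psi,\chi)\bigr]
\int_{\Sp^{d-1}}(Y_1Y_2)(u)Z_{j_3}(\langle u,\omega\rangle)\,du\\
&=b_{Rj_1}(r_1\rho)\,b_{Rj_2}(r_2\rho)\,Y_1(\omega)Y_2(\omega)\\
&=\iint Y_1(u_1)Y_2(u_2)B([r_1,u_1],\xi)B([r_2,u_2],\xi)\,du_1\,du_2 .
\end{align*}
For $\xi=0$ this shows that $(\omega_1,\omega_2)$ is uniformly distributed.
Let $\xi$ run over a countable dense set and use continuity. We see that, for
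almost all $(\omega_1,\omega_2)$, the conditional law of $z$ satisfies
\eqref{pf} with $x=[r_1,\omega_1]$, $y=[r_2,\omega_2]$. It is supported in
\eqref{shell} because $|r_1-r_2|\le r_3\le r_1+r_2$. All remaining pairs $(x,y)$
are reached by weak compactness.

\smallbreak
(ii) Let $\omega_1,\omega_2$ be independent and uniform. Given them, let
$z=[r,\omega_3]$ have the law $\nu_{[1,\omega_1],[1,\omega_2]}$. Integrating
\eqref{pf} against spherical harmonics, we get
\[
\E\Bigl[b_{Rj_3}(r\rho)\prod_{l=1}^3Y_l(\omega_l)\Bigr]=
b_{Rj_1}(\rho)\,b_{Rj_2}(\rho)\int Y_1Y_2Y_3\,d\omega .
\]
Compare this with \eqref{star} for $r_1=r_2=1$, where $r_3=2\cos\frac\psi2$ and
$\chi=\frac\psi2$. The function $\rho\mapsto\int b_n(r\rho)\,dm(r)$ determines a
finite signed measure $m$ on $(0,\infty)$, and on $[0,\infty)$ if $n=0$. Indeed,
integration against $\rho^{2\lambda+n+1}e^{-s\rho^2}$ recovers
$\int r^ne^{-r^2/(4s)}\,dm(r)$. Hence $r$ has the law of $r_3$, and for almost
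every $\psi$ the conditional law of $(\omega_1,\omega_2,\omega_3)$ given
$r=2\cos\frac\psi2$ satisfies \eqref{mom}.
\end{proof}

\section{A random walk on Hermitian matrices}\label{sec3}

In this section $d\ge4$. We write a Hermitian $3\times3$ matrix as $H=G+iA$,
with $G$ real symmetric and $A$ real skew-symmetric. Let $\mathbb H$ be the
compact set of positive semidefinite $H$ with unit diagonal. For $d=4$ we
require in addition that $\det H=0$. For a point $\theta$ of the sphere
$\Sp^{d-2}\subset\R^3\times\R^{d-4}$, let $\bar\theta$ be its component in
$\R^3$.

\begin{lemma}\label{lem3}
The set $\mathbb H$ consists of the matrices
\begin{equation}\label{par}
H_{lm}=\langle v_l,v_m\rangle+i\det(\bar\theta,v_l,v_m),\quad
v_1,v_2,v_3\in\Sp^2,\quad\theta\in\Sp^{d-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be given by \eqref{par}, $c\in\mathbb C^3$, and $u+iv=\sum c_lv_l$. Then
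\[
\sum\overline{c_l}c_mH_{lm}=|u|^2+|v|^2-2\det(\bar\theta,u,v)\ge0,\qquad
\det H=(1-|\bar\theta|^2)\det G.
\]
Conversely, let $H\in\mathbb H$, and let $v_l\in\Sp^2$ have the Gram matrix $G$.
Positivity of $H$ means that $A$ defines a skew form of norm at most one on the
span of the $v_l$. This form equals $\det(\bar\theta,\cdot,\cdot)$ with
$|\bar\theta|\le1$, which suffices for $d\ge5$. If $d=4$ and $\det G\ne0$, then
$|\bar\theta|=1$. If $\det G=0$, we can make $\bar\theta$ a unit vector by adding
a multiple of $v_1$, and this does not change $A$.
\end{proof}

The walk alternates two moves, each of which preserves $\mathbb H$.

\smallbreak
\textbullet\ \ The \emph{rotation} replaces $H_{lm}$ by
$e^{i\varphi_{lm}}H_{lm}$.

\smallbreak
\textbullet\ \ The \emph{jump} with parameter $\gamma\ge0$ replaces $\theta$ in
\eqref{par} by a random point $\theta'\in\Sp^{d-2}$ with density proportional to
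$(1+\langle\theta,\theta'\rangle)^\gamma$.

\smallbreak
Let $\mathcal P$ be the space of real polynomials in the nine variables
$G_{lm}$, $l\le m$, and $A_{lm}$, $l<m$. The rotation acts on $\mathcal P$ by
$(TP)(H)=P((e^{i\varphi_{lm}}H_{lm}))$. To describe the jump, put
\[
L=\sum_{l<m}\sum_{p<q}(G_{lp}G_{mq}-G_{lq}G_{mp}-A_{lm}A_{pq})
\frac{\partial^2}{\partial A_{lm}\partial A_{pq}}
-2\eta\sum_{l<m}A_{lm}\frac{\partial}{\partial A_{lm}}.
\]
If $P$ is homogeneous of degree $s$ in $A$, then $LP+s(s+2\eta-1)P$ is
homogeneous of degree $s-2$ in $A$. Let $\mathcal P_s$ be the eigenspace of $L$
with eigenvalue $-s(s+2\eta-1)$. These eigenvalues are distinct. Hence
$\mathcal P_0\oplus\dots\oplus\mathcal P_s$ is the space of polynomials of degree
at most $s$ in $A$, and the elements of $\mathcal P_s$ have the parity of $s$ in
$A$. Define
\begin{equation}\label{K}
K_\gamma P=k_s(\gamma)P\quad\text{for }P\in\mathcal P_s,\qquad
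k_s(\gamma)=\prod_{n=0}^{s-1}\frac{\gamma-n}{\gamma+2\eta+n}.
\end{equation}

\begin{lemma}\label{lem4}
If $H'$ is obtained from $H\in\mathbb H$ by the jump with parameter $\gamma$,
then $\E P(H')=(K_\gamma P)(H)$ for all $P\in\mathcal P$.
\end{lemma}

\begin{proof}
For fixed $v_l$, the entry $A_{lm}$ is a linear function of $\theta$ with
gradient $v_l\times v_m$, and
$\langle v_l\times v_m,v_p\times v_q\rangle=G_{lp}G_{mq}-G_{lq}G_{mp}$. So the
Laplace--Beltrami operator of $\Sp^{d-2}$ takes $P(H)$ to $(LP)(H)$. Thus for
$P\in\mathcal P_s$ the function $\theta\mapsto P(H)$ is a spherical harmonic of
degree $s$. The variable $u=(1-\langle\theta,\theta'\rangle)/2$ has the law
$\mathrm{Beta}(\eta,\eta+\gamma)$. By the Funk--Hecke and Chu--Vandermonde
formulas, averaging over $\theta'$ multiplies this harmonic by
\[
\E\,{}_2F_1(-s,s+2\eta-1;\eta;u)={}_2F_1(-s,s+2\eta-1;2\eta+\gamma;1)=k_s(\gamma).
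\qedhere
\]
\end{proof}

Both $T$ and $K_\gamma$ fix the constants and preserve nonnegativity on
$\mathbb H$. Consequently,
\begin{equation}\label{Lam}
\Lambda_\varphi(P)=
\bigl(TK_{(R-1)/R}\cdots TK_{1/R}\,TK_0P\bigr)(\one)
\end{equation}
is the integral of $P$ against a probability measure on $\mathbb H$. This is the
law of the walk that starts at $\one$ and makes $R$ rotations, each followed by
a jump, with parameters $\frac{R-1}R,\dots,\frac1R,0$. The last jump does not
affect the real part of the matrix. The next statement is the core of the paper.

\begin{proposition}\label{prop2}
For $d\ge4$, $R\in\N$, $\varphi\in\R^3$, and admissible $\bj$,
\begin{equation}\label{main}
\Lambda_\varphi(Q^\eta_{\bj})=\Phi^{R\eta}_{R\bj}(\varphi)\,Q^\eta_{\bj}(\one).
\end{equation}
\end{proposition}

\section{Proof of Proposition~\ref{prop2}}\label{sec4}

For fixed $R$, $\bj$, and $\varphi$, both sides of \eqref{main} are rational
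functions of $\eta$ with no poles for $\eta\ge1$. Indeed, on polynomials of
bounded degree, Lagrange interpolation expresses $K_\gamma$ as a polynomial in
$L$ whose coefficients are functions of this kind. We may therefore assume that
$d$ is even and $d\ge6$.

\subsection{Commutation relations}
Identify $\R^d$ with $\mathbb C^{d/2}$, and let $\J$ be multiplication by $i$.
The substitution
\[
G_{lm}=\langle\omega_l,\omega_m\rangle,\qquad
A_{lm}=\langle\omega_l,\J\omega_m\rangle
\]
identifies $\mathcal P$ with the space of $U(d/2)$-invariant real polynomials in
$\omega_1,\omega_2,\omega_3\in\R^d$ \cite{We46}. Let $V\subset\mathcal P$ consist
of the polynomials that are harmonic and homogeneous of degree $j_l$ in
$\omega_l$ for each $l$. We equip $V$ with the inner product of
$L^2((\Sp^{d-1})^3)$ and put $Q=Q^\eta_{\bj}/\|Q^\eta_{\bj}\|$.

For $X\in\mathfrak{so}(d)$ let $X_l$ be the derivative in $\omega_l$ in the
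direction $X\omega_l$. Sums over $X$ are taken over the basis $E_{pq}-E_{qp}$,
$p<q$, which we declare orthonormal. For $l\ne m$ put
\[
D_l=\J_l,\qquad \Omega_{lm}=\sum_XX_lX_m,\qquad U_{lm}=[D_l,\Omega_{lm}],\qquad
U_l=\sum_{m\ne l}U_{lm}.
\]
All these operators act in $V$. The $D_l$ are skew-symmetric and the others are
symmetric. We have $T=\exp\sum\varphi_lD_l$. The operator $\Omega_{lm}$ commutes
with $X_l+X_m$ and with $X_p$, where $p$ is the third index. In particular,
$U_{ml}=-U_{lm}$.

\begin{lemma}\label{lem5}
\textup{(i)} \ The space $V$ is the orthogonal sum of the spaces
$V_s=V\cap\mathcal P_s$, and $V_0=\R Q$. Each $\Omega_{lm}$ preserves $V_s$.

\smallbreak
\textup{(ii)} \ We have $D_l=D_l^++D_l^-$ with $D_l^\pm V_s\subset V_{s\pm1}$, and
\begin{equation}\label{U}
U_l=2(s+\eta)D_l^+-2(s-1+\eta)D_l^-\quad\text{on }V_s.
\end{equation}

\smallbreak
\textup{(iii)} \ Let $h_l=j_l(j_l+2\eta)$ and $c_{lm}=\frac12(h_l+h_m-h_p)$, where
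$\{l,m,p\}=\{1,2,3\}$. Then
\[
\Omega_{lm}Q=c_{lm}Q,\qquad \langle D_lD_mQ,Q\rangle=\frac{c_{lm}}{2\eta+1}.
\]
\end{lemma}

\begin{proof}
(i) The operator $\widetilde X=X_1+X_2+X_3$ annihilates $G_{lm}$, and
\[
\widetilde XA_{lm}=\langle X\omega_l,\J\omega_m\rangle-
\langle X\omega_m,\J\omega_l\rangle.
\]
From $\sum_X\langle Xu,v\rangle\langle Xu',v'\rangle=
\langle u,u'\rangle\langle v,v'\rangle-\langle u,v'\rangle\langle v,u'\rangle$ we
obtain
\[
\sum_X(\widetilde XA_{lm})(\widetilde XA_{pq})=
2(G_{lp}G_{mq}-G_{lq}G_{mp})-2(A_{lp}A_{mq}-A_{lq}A_{mp}).
\]
Since the indices take only three values, the last bracket equals
$A_{lm}A_{pq}$. Further, $\sum_X(\operatorname{ad}X)^2=-2(d-2)$ on
$\mathfrak{so}(d)$, so $\sum_X\widetilde X^2A_{lm}=-4\eta A_{lm}$. Hence
$L=\frac12\sum_X\widetilde X^2$. As $\sum_XX_l^2=-h_l$ on $V$, we get
\begin{equation}\label{cas}
L=\sum_{l<m}\Omega_{lm}-\frac12\sum_lh_l\quad\text{on }V.
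\end{equation}
Thus $L$ is a symmetric operator in $V$. It commutes with $\Omega_{lm}$ because
every $\widetilde X$ does. The space $V_0$ consists of $O(d)$-invariants, so it
equals $\R Q$ by the proof of Lemma~\ref{lem1}.

\smallbreak
(ii) We have $D_lG_{lm}=-A_{lm}$ and $D_lA_{lm}=G_{lm}$ for $m\ne l$, and $D_l$
annihilates the other variables. So $D_l$ changes the parity in $A$ and raises
the degree in $A$ by at most one. Being skew-symmetric, it maps $V_s$ into
$V_{s-1}\oplus V_{s+1}$. By \eqref{cas}, $U_l=[D_l,L]$, which gives \eqref{U}.

\smallbreak
(iii) Since $(X_l+X_m)Q=-X_pQ$, we have $(2\Omega_{lm}-h_l-h_m)Q=-h_pQ$. The
quadratic form $X\mapsto\langle X_lX_mQ,Q\rangle$ on the simple Lie algebra
$\mathfrak{so}(d)$ is invariant and has trace $c_{lm}$. It therefore equals
$c_{lm}|X|^2/\binom d2$. Finally, $|\J|^2=d/2$.
\end{proof}

Assume that $\sin2\varphi_{lm}\ne0$ for all $l\ne m$, and define
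\[
W_l=2\sum_{m\ne l}\cot\varphi_{lm}\,(\Omega_{lm}-c_{lm}),\qquad
M_l(\gamma)=W_l+2(\gamma+\eta)D_l+U_l .
\]

\begin{lemma}\label{lem6}
The operator $M_l(\gamma)$ commutes with $TK_\gamma$.
\end{lemma}

\begin{proof}
Let $F(t)=e^{tD_l}\Omega_{lm}e^{-tD_l}$. Since
$(\operatorname{ad}\J)^3=-4\operatorname{ad}\J$, we have $F'''=-4F'$. So $F$ is a
combination of $1$, $\cos2t$, and $\sin2t$, and each of these functions
satisfies
\[
F'(t)+F'(0)=2\cot t\,\bigl(F(t)-F(0)\bigr).
\]
For $t=\varphi_{lm}$ we have $F(t)=T\Omega_{lm}T^{-1}$ and $F'(t)=TU_{lm}T^{-1}$.
Summation over $m$ gives
\begin{equation}\label{c1}
(W_l+U_l)T=T(W_l-U_l).
\end{equation}
Next,
\begin{equation}\label{c2}
\bigl(2(\gamma+\eta)D_l-U_l\bigr)K_\gamma=K_\gamma\bigl(2(\gamma+\eta)D_l+U_l\bigr).
\end{equation}
Indeed, by \eqref{U}, the blocks $V_s\to V_{s+1}$ and $V_{s+1}\to V_s$ of this
identity both read
$(\gamma-s)k_s(\gamma)=(\gamma+2\eta+s)k_{s+1}(\gamma)$, which is true by
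\eqref{K}. Since $D_l$ commutes with $T$ and $W_l$ commutes with $K_\gamma$, the
lemma follows from \eqref{c1} and \eqref{c2}.
\end{proof}

\subsection{Differential equations for the moments}
Put
\[
\Psi_0=Q,\qquad \Psi_{n+1}=TK_{n/R}\Psi_n,\qquad
\Theta(\varphi)=\langle\Psi_R,Q\rangle .
\]
If $v_1=v_2=v_3$ in \eqref{par}, then $H=\one$ for every $\theta$. By the proof
of Lemma~\ref{lem4}, every element of $\mathcal P_s$ with $s\ge1$ therefore
vanishes at $\one$. Hence
\begin{equation}\label{Th}
\Lambda_\varphi(Q^\eta_{\bj})=\Theta(\varphi)\,Q^\eta_{\bj}(\one).
\end{equation}

\begin{lemma}\label{lem7}
With $\partial_l=\partial/\partial\varphi_l$, we have
\begin{equation}\label{pde}
\sum_{m\ne l}\tan\varphi_{lm}\,\bigl(\partial_l\partial_m-R^2c_{lm}\bigr)\Theta
=2R\eta\,\partial_l\Theta,\quad l=1,2,3.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Xi_n=M_l(n/R)\Psi_n-\frac2R\,\partial_l\Psi_n$. We have $\partial_lT=D_lT$
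and $M_l(\gamma+\frac1R)=M_l(\gamma)+\frac2RD_l$. Lemma~\ref{lem6} then yields
$\Xi_{n+1}=TK_{n/R}\Xi_n$. The vector $\Xi_0=4\eta D_lQ$ lies in $V_1$, where $K_0$
vanishes. Thus $\Xi_R=0$, that is,
\begin{equation}\label{kz}
\partial_l\Psi_R=\frac R2\,M_l(1)\Psi_R .
\end{equation}

By \eqref{U}, the adjoint of $M_l(1)$ is given on $V_s$ by
\[
M_l(1)^*=W_l+2(s-1)D_l^+-2(s+2\eta)D_l^- .
\]
The essential point is that the middle term disappears for $s=1$. By
Lemma~\ref{lem5}(iii), $W_lQ=0$. For $\{l,m,p\}=\{1,2,3\}$ we also have
\[
(\Omega_{lp}-c_{lp})D_mQ=0,\qquad
(\Omega_{lm}-c_{lm})D_mQ=[\Omega_{lm},D_m]Q=U_{lm}Q .
\]
Since $D_l^-D_mQ=c_{lm}Q/(2\eta+1)$, it follows that
\[
M_m(1)^*Q=-2D_mQ,\qquad M_l(1)^*D_mQ=2\cot\varphi_{lm}\,U_{lm}Q-2c_{lm}Q .
\]
Applying \eqref{kz} twice, we obtain
\[
\partial_m\Theta=-R\langle\Psi_R,D_mQ\rangle,\qquad
\partial_l\partial_m\Theta=R^2c_{lm}\Theta-
R^2\cot\varphi_{lm}\,\langle\Psi_R,U_{lm}Q\rangle .
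\]
So the left-hand side of \eqref{pde} equals
$-R^2\langle\Psi_R,U_lQ\rangle=-2\eta R^2\langle\Psi_R,D_lQ\rangle
=2R\eta\,\partial_l\Theta$.
\end{proof}

We can now finish the proof of Proposition~\ref{prop2}. For $R=1$, formula
\eqref{Lam} gives $\Theta=\Phi^\eta_{\bj}$. Apply Lemma~\ref{lem7} with
$(d,R,\bj)$ replaced by $(N,1,R\bj)$, which is allowed because $N$ is even and
$N\ge6$. This replaces $\eta$ by $R\eta$ and $c_{lm}$ by $R^2c_{lm}$. Hence
$\Phi^{R\eta}_{R\bj}$ satisfies the same system \eqref{pde} as $\Theta$.

Both functions are trigonometric polynomials in the differences $\varphi_{lm}$
and equal $1$ at the origin. By continuity, \eqref{pde} holds in a full
neighborhood of the origin. Suppose that the two functions differ, and let $F$
be the lowest nonzero homogeneous Taylor term of their difference. Let its
degree be $s\ge1$. Then $\sum_m\partial_mF=0$, and the terms of degree $s-1$ in
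\eqref{pde} give
\[
2R\eta\,\partial_lF=\sum_m(\varphi_l-\varphi_m)\,\partial_m\partial_lF
=-(s-1)\,\partial_lF,\quad l=1,2,3.
\]
So $F=0$, a contradiction. Thus $\Theta=\Phi^{R\eta}_{R\bj}$, and \eqref{Th}
becomes \eqref{main}.\qed

\section{Proofs of Theorem~\ref{thm1} and Corollary~\ref{cor1}}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Uniqueness follows from \eqref{uniq}.

Let $d\ge4$. Take a random matrix $G+iA$ with the law $\Lambda_\varphi$. Choose
unit vectors in $\R^d$ with the Gram matrix $G$ and apply to them a uniformly
distributed element of $O(d)$. By Lemma~\ref{lem1} and Proposition~\ref{prop2},
the law of the resulting triple represents $\varphi$. Hence
Proposition~\ref{prop1}(i) applies.

Let $d=3$, and let $R$ be even. The parameters $(d,R)$ and $(4,R/2)$ give the
same $\lambda$. The Hopf map $\Sp^3\to\Sp^2$ preserves the uniform measure, and
composition with it takes $\mathcal H_j^3$ into $\mathcal H_{2j}^4$. Applied to
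all three points, it therefore carries a representing measure for $(4,R/2)$ to
a representing measure for $(3,R)$. Again Proposition~\ref{prop1}(i) applies.

Let $d=2$. For $u\in\mathbb C$ put $x(u)=[\,|u|,(u/|u|)^R]$. By \eqref{ker} and
the Jacobi--Anger expansion (cf.~\cite{DB13}),
\[
B(x(u),x(v))=\frac1R\sum_{\epsilon^R=1}e^{-i\langle\epsilon u,v\rangle}.
\]
So \eqref{pf} holds with
$\nu_{x(u),x(u')}=\frac1R\sum_{\epsilon^R=1}\delta_{x(u+\epsilon u')}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Put $y^*=(-1)^Ry$. By \eqref{ker}, $\overline{B(y,\xi)}=B(y^*,\xi)$. Hence
$\tau^{y^*}$ is the adjoint of $\tau^y$, and \eqref{uniq} gives
\begin{equation}\label{tau}
\tau^yf(x)=\int f\,d\nu_{x,y^*}
\end{equation}
for $f\in\mathcal D$. This extends to $f\in C_c(\R^d)$ if we approximate
$e^{|x|^a}f$ uniformly by elements of $\mathcal D$. Thus $\tau^y$ is positive and
does not increase the $L^\infty$ norm. The bound in $L^1$ follows by duality,
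and the bound in $L^p$ by interpolation.

Young's inequality for $q=1$ is now Minkowski's inequality. For $r=\infty$ it is
H\"older's inequality, since $\tau^yf(x)=\tau^{x^*}f(y^*)$ by \eqref{tau}.
Interpolation in $g$ gives the remaining cases.
\end{proof}

\section{Parameters when there is no positive product formula}\label{sec6}

\subsection{The case $\frac2a\notin\N$}
As in \cite[Sect.~4.3]{GIT23}, the obstruction is the term $j=1$ of \eqref{ker}
for small arguments. Suppose that \eqref{pf} holds with $x=y=[1,\omega]$, and
average it over the direction of $\xi=[\rho,\omega']$. We get
\[
\sum_{j=0}^\infty b_{Rj}(\rho)^2Z_j(1)=\int b_0(r\rho)\,d\nu_{x,x}([r,u]).
\]
The right-hand side is real. By \eqref{ker} and \eqref{bes}, the imaginary part
of the left-hand side is $-c\sin(\pi R)\rho^{2R}(1+o(1))+O(\rho^{4R})$ as
$\rho\to0$, with $c>0$. Hence $R\in\N$, which proves Theorem~\ref{thm2}(i).

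\subsection{The case $d=3$, $a=\frac23$}
We first compute the walk for $R=3$.

\begin{lemma}\label{lem8}
Let $d\ge4$ and $R=3$. Under $\Lambda_\varphi$ the real part of the matrix is
distributed as
\begin{equation}\label{G3}
G_{lm}=\cos\varphi_{lm}-4\sin^2\varphi_{lm}
\bigl(S\cos\varphi_{lm}-\operatorname{Re}(Ze^{i(\varphi_l+\varphi_m)})\bigr),
\end{equation}
where
\[
S=\beta_1\beta_2,\qquad Z=\zeta\sqrt{\beta_1\beta_2(1-\beta_1)(1-\beta_2)}.
\]
Here $\beta_1,\beta_2,\zeta$ are independent, $\beta_k$ has the law
$\mathrm{Beta}(\eta+\frac k3,\eta)$, and $\zeta\in\mathbb C$ is rotation
invariant with $\E|\zeta|^{2n}=n!/(\eta)_n$.
\end{lemma}

\begin{proof}
Let $\beta_k=(1+\langle\theta,\theta'\rangle)/2$ for the jump with parameter
$k/3$. The first rotation and jump give
$H_{lm}=\cos\varphi_{lm}+i(2\beta_2-1)\sin\varphi_{lm}$. The second rotation
gives $H_{lm}=\beta_2e^{2i\varphi_{lm}}+1-\beta_2$. In $\R^3=\mathbb C\times\R$
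this is \eqref{par} with
\[
v_l=(\sqrt{\beta_2}\,e^{-2i\varphi_l},\sqrt{1-\beta_2}),\qquad\bar\theta=(0,1).
\]
After the next jump $\bar\theta'=(2\sqrt{\beta_1(1-\beta_1)}\,\zeta,\,2\beta_1-1)$,
where $\zeta$ consists of two coordinates of a uniform point of $\Sp^{d-3}$. The
new imaginary part is
\[
A_{lm}=(2\beta_1-1)\beta_2\sin2\varphi_{lm}
-4\sin\varphi_{lm}\operatorname{Re}(Ze^{i(\varphi_l+\varphi_m)}).
\]
The third rotation produces the real part
$(1-2\beta_2\sin^2\varphi_{lm})\cos\varphi_{lm}-A_{lm}\sin\varphi_{lm}$, which is
\eqref{G3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}\textup{(ii)}]
Suppose that $B$ has a positive product formula. By
Proposition~\ref{prop1}(ii), some $\varphi$ with $\sin\varphi_{lm}\ne0$, $l\ne m$,
has a representing measure $\pi$ on $(\Sp^2)^3$.

The expression $S\cos\varphi_{lm}-\operatorname{Re}(Ze^{i(\varphi_l+\varphi_m)})$
is the value of a general symmetric bilinear form on $\R^2$ at the vectors
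$e^{i\varphi_l}$ and $e^{i\varphi_m}$. These vectors are pairwise linearly
independent, so the three values with $l<m$ determine the form. Thus \eqref{G3}
defines $S\in\R$ and $Z\in\mathbb C$ as affine functions of
$G_{12},G_{13},G_{23}$, and they become bounded random variables under $\pi$.

By Lemma~\ref{lem8}, the value of $\Lambda_\varphi$ on a monomial in $G$ is a
rational function of $\eta$ with no poles for $\eta>0$. So \eqref{main} remains
true for the continuation of $\Lambda_\varphi$ to $\eta=\frac12$. By
\eqref{tri} and \eqref{mom}, this continuation agrees with $\pi$ on every
$Q^{1/2}_{\bj}$. By Lemma~\ref{lem1}, it then agrees with $\pi$ on all polynomials
in $G$. Therefore
\[
\E_\pi\bigl[S^m|Z|^{2n}\bigr]=\frac{n!}{(1/2)_n}\,
\E\bigl[(\beta_1\beta_2)^{m+n}\,w^n\bigr],\qquad w=(1-\beta_1)(1-\beta_2),
\]
where now $\beta_k$ has the law $\mathrm{Beta}(\frac12+\frac k3,\frac12)$.

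Let $\beta_0$ be independent of $(S,Z)$ with the law
$\mathrm{Beta}(\frac12,\frac12)$, so that $\E\beta_0^n=(1/2)_n/n!$. The bounded
vectors $(S,\beta_0|Z|^2)$ and $(\beta_1\beta_2,\beta_1\beta_2w)$ have the same
moments, and hence the same law. In particular, $S>0$ almost surely. Put
$\sigma=|Z|^2/S$. For almost every $t\in(0,1)$, the law of $\beta_0\sigma$ given
$S=t^2$ is the law of $w$ given $\beta_1\beta_2=t^2$. Fix such a $t$.

Write $\beta_1=te^{-y}$, $\beta_2=te^y$, and $w_0=(1-t)^2$. Then
$w_0-w=4t\sinh^2(y/2)$, and the density of $(t,y)$ is proportional to
$te^{y/3}w^{-1/2}$. So the conditional density of $w$ is
\[
\frac{c\,h(w_0-w)}{\sqrt{w(w_0-w)}},\quad 0<w<w_0,\qquad
h\bigl(4t\sinh^2(y/2)\bigr)=\frac{\cosh(y/3)}{\cosh(y/2)},
\]
with $c>0$. The function $h$ is strictly decreasing. On the other hand, the
conditional density of $\beta_0\sigma$ at $w>0$ is
\[
\frac1{\pi\sqrt w}\,
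\E\bigl[(\sigma-w)^{-1/2}\,\mathbf 1_{\{\sigma>w\}}\bigm|S=t^2\bigr].
\]
Equate the two densities, multiply by $\sqrt{w/(w-u)}$, and integrate over
$w>u$. This gives
\[
\mathbb P(\sigma>u\mid S=t^2)=c\int_0^1\frac{h(v(w_0-u))}{\sqrt{v(1-v)}}\,dv,
\quad 0<u<w_0 .
\]
The left-hand side is nonincreasing in $u$, while the right-hand side is
strictly increasing. This contradiction completes the proof.
\end{proof}

\end{document}
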